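# Truth and Deception without Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertomeu and Cheynel (2026) derive optimal penalties for lying and deception among linear equilibria, and ask whether other equilibria communicate more efficiently. We study all equilibria of their model, with no restriction on the form of beliefs. Beliefs are always continuous, so positive lying costs exclude partitions. Nonlinear equilibria nevertheless exist, and some lie strictly above the linear efficiency frontier, arbitrarily close to full revelation. Their advantage vanishes in the limit. Over all positive penalties and all equilibria, the least cost of approaching full revelation is exactly the linear one. Every sequence that attains it has the same limiting lying cost and the same limiting beliefs.

## 1 Introduction

Does the best way to penalize lying and deception depend on the receiver reading reports linearly? In Bertomeu and Cheynel (2026), hereafter BC, a sender pays for departing from a noisy language and for distorting beliefs. BC solve for the linear equilibrium. Their main design result (Corollary 3) is that the cheapest linear route to full revelation combines a large deception cost with a particular interior lying cost. A regulator, however, chooses penalties and not the equilibrium. BC leave open whether equilibria outside the linear class are more efficient.

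Our results are as follows. First, beliefs are locally Lipschitz in every equilibrium, so there are no jumps and no unused ranges of reports. Second, the answer to BC's question is yes. For all values of the variances, there are nonlinear equilibria that are both more informative and cheaper for the sender than some linear equilibrium on the efficient frontier. Third, BC's design result holds without linearity. No sequence of equilibria approaches full revelation at a lower cost, and a sequence that attains this cost must converge to the linear solution.

The closest earlier results assume regularity. In Section B.5 of their online appendix, BC prove uniqueness when beliefs are piecewise smooth and strictly increasing, every type has a unique best report, and second-order conditions are strict. Under similar conditions, Bertomeu (2026) writes Bayes' rule as a second-order differential equation. He also shows, along a selected branch of equilibria, that vanishing lying costs make communication very expensive. Our Lemma 2 is a version of his equation that allows kinks and multiple best reports. The limiting equation in our welfare bound is the separating equation of Kartik, Ottaviani, and Squintani (2007).

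Linearity is also the usual selection in Fischer and Verrecchia (2000) and Dye and Sridhar (2004). Monteiro and Tourky (2026) recently proved that the one-period Kyle model has no nonlinear equilibrium. The corresponding statement is false here.

Our methods draw on two other literatures. An equilibrium is a biased version of a principal curve (Hastie and Stuetzle 1989). The link between the curvature of such a curve and the moments on its normal lines, and the observation that such curves can oscillate, are due to Duchamp and Stuetzle (1996). The welfare bound uses touching arguments from the theory of viscosity solutions (Crandall, Ishii, and Lions 1992).

## 2 The Model

### 2.1 Model setup

The state is $\theta\sim N(0,\sigma_\theta^2)$. The sender observes $s=\theta+\epsilon$ and a language noise $x$. The shocks $\epsilon\sim N(0,\sigma_\epsilon^2)$ and $x\sim N(0,\sigma_x^2)$ are independent of each other and of $\theta$, and $\sigma_x>0$. A nonzero mean for $x$ would only translate reports. As in BC, let
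$$\lambda=\frac{\sigma_\theta^2}{\sigma_\theta^2+\sigma_\epsilon^2},\qquad \Delta=\frac{\sigma_\theta^2+\sigma_\epsilon^2+\sigma_x^2}{\sigma_\theta^2},\qquad\text{so that }\lambda\Delta>1 .$$

The sender's type is $X=(z,\mu)$, where $z=s+x$ is the truthful report and $\mu=\lambda s$ is her expectation of the state. Given $\mu$, the truthful report is $N(\mu/\lambda,\sigma_x^2)$. A *policy* is a lying cost $c>0$ and a deception cost $e>0$. A report $r$ that induces the belief $P(r)$ yields
$$u(r;X)=P(r)-\frac c2(r-z)^2-\frac e2\big(P(r)-\mu\big)^2 .$$

**Definition 1.** An *equilibrium* is a pair of Borel functions $R:\mathbb R^2\to\mathbb R$ and $P:\mathbb R\to\mathbb R$ such that (i) $R(X)$ maximizes $u(\cdot\,;X)$ for every type $X$, and (ii) $P(R)=\mathbb E[\theta\mid R]$ almost surely.

This is BC's definition with linearity removed. Sender welfare is $W=\mathbb E[u]$. The receiver's residual uncertainty exceeds $\mathrm{Var}(\theta\mid s)$ by
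$$V=\mathbb E\big[(\mu-P(R))^2\big],$$
so full revelation means $V=0$.

### 2.2 Linear equilibrium

BC show that each policy has one linear equilibrium with positive slope. Its slope $\beta\in(1/\Delta,\lambda)$ solves $e\beta(\lambda-\beta)=c(\Delta\beta-1)$, and
$$V(\beta)=\frac{\sigma_\theta^2(\lambda-\beta)^2}{\Delta\beta^2-2\beta+\lambda},\qquad W=-\frac{\beta^2}{2c}-\frac{\sigma_\theta^2e}{2}(\lambda-\beta). \tag{1}$$

Fixing $\beta$ fixes $V$ and the ratio $e/c$. Welfare is then highest at $c^2=\beta^3/(\sigma_\theta^2(\Delta\beta-1))$, where
$$W^*(\beta)=-\frac{\beta^2}{c}=-\sigma_\theta\sqrt{\beta(\Delta\beta-1)}. \tag{2}$$
We call this the *frontier policy* at $\beta$, and the curve $(V(\beta),W^*(\beta))$ the *linear frontier*. Both coordinates decrease in $\beta$. As $\beta\to\lambda$, we obtain BC's limit: $V\to0$, $c\to\lambda/\sigma_x$ and $W^*\to-\lambda\sigma_x$.

## 3 Analysis

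### 3.1 Preliminaries

Let $g(r)=(r,P(r)-1/e)$, let $G=g(\mathbb R)$, and let $\|(z,\mu)\|^2=cz^2+e\mu^2$. Completing the square gives
$$u(r;X)=\mu+\frac1{2e}-\frac12\|X-g(r)\|^2 .$$
The sender therefore picks a point of $G$ nearest to her type. Almost every type has a unique nearest point, so mixed strategies would add nothing.

Define her *loss* $L(X)=\frac12\mathrm{dist}(X,G)^2$, and let $n=1+e(\mu-P(R))$. Then $n=\partial_\mu L$ almost everywhere, and
$$W=\frac1{2e}-\mathbb E[L],\qquad \mathbb E[n\mid R]=1. \tag{3}$$
The second equation is Bayes' rule.

**Proposition 1.** *In every equilibrium, $P$ is locally Lipschitz and locally semiconcave: on each compact interval, $P(r)-Kr^2$ is concave for some $K$. Every open interval of reports is used with positive probability.*

Intuitively, the types who send a report must on average want a belief $1/e$ higher than the one it induces. Where beliefs are very steep, such types would have to lie by a large amount, and Gaussian tails do not supply enough of them.

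### 3.2 Nonlinear equilibria

In the metric $\|\cdot\|$, the linear equilibrium is a line parallel to the major axis of the type distribution. The ratio of the variances along the two axes is
$$\rho(\beta)=\frac1{\Delta\beta-1}+\frac{\lambda}{\lambda-\beta}.$$
This function is strictly convex on $(1/\Delta,\lambda)$ and diverges at both ends. Its minimum is $\rho_0=(\sqrt{\lambda\Delta}+1)/(\sqrt{\lambda\Delta}-1)>1$.

**Proposition 2.** *Let $N>\rho_0$ be an odd integer, and let $\beta_N$ be either solution of $\rho(\beta)=N$. There are policies arbitrarily close to the frontier policy at $\beta_N$ that admit an equilibrium with these properties:*

*(i) $P$ is continuously differentiable. It increases on an interval of reports whose probability is arbitrarily close to one, and it decreases when $|r|$ is large.*

*(ii) $(V,W)$ lies strictly above the linear frontier: $W>W^*(\beta')$, where $V(\beta')=V$.*

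By (ii), both parties strictly prefer this equilibrium to some point on the linear frontier. Taking the larger solution and letting $N\to\infty$ gives such equilibria arbitrarily close to full revelation. Linear equilibria with negative slope are no substitute there, because (1) gives $V>\sigma_\theta^2/\Delta$ when $\beta<0$.

Small deformations of the line obey Hermite's equation, which has a polynomial solution when $\rho$ is an integer. For odd $N$, the deformation bends downward in slope at both ends, so the receiver reads extreme reports in reverse. The sender gains and some information is lost. The gain per unit of information exceeds what the regulator can obtain by moving along the frontier.

### 3.3 Sender welfare

Proposition 2 shows that a bound computed from linear equilibria need not apply to the whole game. Our main result is that BC's limit does apply.

**Proposition 3.** *Consider any sequence of policies $(c_j,e_j)$ and any corresponding equilibria with $V_j\to0$.*

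*(i) If $W_j$ is bounded below, then $e_j\to\infty$ and $c_j$ stays in a compact subset of $(0,\infty)$. If also $c_j\to c$, then*
$$\limsup_j W_j\le-\frac{c\sigma_x^2}{2}-\frac{\lambda^2}{2c}.$$

*(ii) In all cases $\limsup_j W_j\le-\lambda\sigma_x$, and the bound is attained.*

*(iii) If $W_j\to-\lambda\sigma_x$, then $c_j\to\lambda/\sigma_x$ and $P_j(r)\to\lambda(r-\sigma_x)$ locally uniformly.*

The main difficulty is that beliefs could zigzag. Several reports would then induce the same belief, and each type could pick the one closest to the truth. Zigzags cannot survive as $e$ grows. On a rising stretch of $P$, the slope is tied to the average exaggeration of the types who report there. The stretch can end only if this exaggeration falls to zero. But low exaggeration makes beliefs flat, and flat beliefs push exaggeration back up.

The restriction to $c>0$ matters. With $c=0$, BC (Proposition 4) compute a limiting welfare of $-\frac{\sigma_\theta}{2}\sqrt{\pi\lambda}$ for Crawford and Sobel (1982) partitions. This exceeds $-\lambda\sigma_x$ when the language is noisy enough. In that case, no equilibria with positive lying costs can approximate it.

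## 4 Conclusion

The linear equilibrium is not unique, and the linear frontier is not efficient. Yet the policy that BC recommend for nearly full revelation is optimal among all equilibria with positive penalties, and it determines beliefs in the limit.

Two questions remain. Proposition 2 gives small improvements near a discrete set of policies, and we do not determine the efficient frontier at $V>0$. We also do not know whether increasing beliefs alone force linearity.

## Appendix: Proofs

Let $\phi$ be the density of $X$. Write $X\cdot X'$ and $|X|$ for the inner product and norm given by the inverse covariance matrix, so that $\phi\propto\exp(-|X|^2/2)$. The letter $C$ denotes constants that may change from line to line.

Let $v(p)=(-p/c,1/e)$. Suppose the type $g(r)+nv(p)$ moves from $r$ to $r+h$, changing the belief by $d=P(r+h)-P(r)$. Her loss rises by
$$\tfrac12(ch^2+ed^2)-n(d-ph). \tag{A1}$$

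**Lemma 1.** *For every $r$, there is a $p$ such that $r$ is optimal for the type $g(r)+v/2$, where $v=v(p)$, and*
$$|v|^2\le 8|v|+8\,(-g(r)\cdot v)_+ . \tag{A2}$$

**Proof:** Let $\pi=g(R(X))$, $D=X-\pi$ and $\gamma=(-\pi\cdot D)_+/|D|$, with $\gamma=0$ if $D=0$. Let $S(X)=\pi+D/2$. The unique point of $G$ nearest to $S(X)$ is $\pi$, so $R\circ S=R$.

Adding the optimality conditions of two types shows that $X\mapsto\pi$ is monotone for the inner product of $\|\cdot\|$. Hence $\|S(X)-S(X')\|\ge\frac12\|X-X'\|$, and $\int F\circ S\le4\int F$ for every Borel $F\ge0$.

If $|D|\ge4\gamma$, then $|X|^2-|S(X)|^2=\pi\cdot D+\frac34|D|^2\ge\frac12|D|^2$. Since $\exp(|D|^2/4)\ge|D|$, it follows that $(|D|-4\gamma)_+\phi(X)\le\phi(S(X))$ for all $X$. Integrating over events defined by $R$ gives
$$\mathbb E[(|D|-4\gamma)_+\mid R]\le4 .$$

Let $O$ be an open ball around $g(r)$. The event $\pi\in O$ has positive probability, because $\|\pi-g(r)\|\le2\|X-g(r)\|$. By (3), some type in this event has
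$$n\ge\tfrac12+\tfrac18(|D|-4\gamma)_+ .$$
Write her displacement as $D=nv(p)$. Then $|v|\le8+8\gamma$, which is (A2) at $\pi$. Also, $\pi$ is nearest to $\pi+v/2$, since $n\geq\frac12$. Now shrink $O$. The slopes $p$ stay bounded because $|v|\le8+8|\pi|$, and both properties pass to the limit. $\Box$

**Proof of Proposition 1:** The last claim was shown in the proof of Lemma 1. The set $G$ is closed, since a type in its closure must attain a loss of zero. Thus $P$ is continuous wherever it is locally bounded.

By Lemma 1 and (A1), for each $r$ there is a $p$ with $|p|\le Cc(1+|g(r)|)$ such that
$$d\le ph+ch^2+ed^2\quad\text{for all }h. \tag{A3}$$
On an interval where $P$ is continuous, this gives $\limsup_{h\to0}d/|h|\le|p|$. So $P$ is locally Lipschitz there, and $|P'|\le Cc(1+|g|)$ almost everywhere.

Let $F$ be the closed set of points near which $P$ is unbounded. By Gronwall's inequality, $P$ is bounded near each finite endpoint of a component of $\mathbb R\setminus F$. Since $G$ is closed, $P$ is continuous up to that endpoint.

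Suppose $F\neq\emptyset$. The sets $F\cap\{|P|\le k\}$ are closed, so by Baire's theorem there is a bounded open interval $U$ that meets $F$ and on which $P|_F$ is bounded. Each point of $U\setminus F$ lies in a component with an endpoint in $F\cap U$. Gronwall's inequality then bounds $P$ on all of $U$, a contradiction.

Hence $P$ is locally Lipschitz on $\mathbb R$. On compact intervals (A3) becomes $d\le ph+Kh^2$, which is semiconcavity. $\Box$

Wherever $P$ is differentiable, the $p$ of Lemma 1 equals $P'(r)$. If $rp\le0$, expanding the inner product gives $-g\cdot v\le C|r|/e+C|P-1/e|\,|v|$. Therefore, for $e\ge1$, (A2) yields
$$|P'|\le Cc(1+|r|+|P|),\qquad\text{and}\qquad |P'|\le Cc(1+|r|^{1/2}+|P|)\ \text{ if } rP'\le0, \tag{A4}$$
where $C$ depends only on the distribution of types.

We next write Bayes' rule report by report. Let $\partial P(r)=[P'(r+),P'(r-)]$, and call $r$ a *kink* if this interval is nondegenerate. Parametrize the curve $\{(r,p):p\in\partial P(r)\}$ by arclength $t$, from left to right. Call $t$ *regular* if the derivative $(\dot r,\dot p)$ exists and has unit length. At a regular $t$, semiconcavity shows that $\dot r=0$ implies $\dot p=-1$. Also, for $h=r(t')-r(t)$,
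$$d-ph=\tfrac12\dot p\,\dot r\,(t'-t)^2+o\big((t'-t)^2\big). \tag{A5}$$

Let $\Psi(t,n)=g(r(t))+nv(p(t))$. Let $I(t)$ be the set of $n$ for which $r(t)$ is optimal for the type $\Psi(t,n)$. By (A1), it is an interval containing $0$.

**Lemma 2.**

*(a) If $t$ is regular and a parabola touches $P$ from below at $r(t)$, then $r(t)$ is not a kink and $\dot r>0$.*

*(b) For almost every $t$ such that $r(t)$ is not a kink, $I(t)\supset[0,\frac12]$, the function $J=(c+ep^2)\dot r-n\dot p$ is nonnegative on $I(t)$, and*
$$\int_{I(t)}(n-1)\,J\,\phi(\Psi(t,n))\,dn=0. \tag{A6}$$

*(c) If a kink $r$ is optimal for $X_0=g(r)+n_0v(p)$, then $n_0\le8\exp(|X_0|^2/4)$.*

**Proof:** (a) A semiconcave function is differentiable where it is touched from below. For $\tilde p\in\partial P(r+h)$, compare the lower parabola at $r$ with the upper parabolas at $r$ and $r+h$, evaluating at $r+2h$. This gives $(\tilde p-p)h\ge-Ch^2$, which excludes $(\dot r,\dot p)=(0,-1)$.

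(b) The inclusion follows from Lemma 1. Let $n\in I(t)$. If $\dot r>0$, then (A1) and (A5) give $J\ge0$. If $\dot r=0$, then $J=n$. In that case $n\geq 0$, since otherwise (A1) would provide a lower parabola, contrary to (a).

The one-sided first-order conditions for an optimal report are
$$nP'(r+)\le c(r-z)\le nP'(r-).$$
They show that every type is $\Psi(t,n)$ for some $t$ and some $n\in I(t)$. The pair $(t,n)$ is unique for almost every type. The map $\Psi$ is locally Lipschitz, with Jacobian $J/(ce)$. By the area formula, $(t,n)$ has density $J\phi(\Psi)/(ce)$ on $\{n\in I(t)\}$. Away from kinks the report determines $t$, so (3) gives (A6).

(c) The types for whom $r$ is optimal form a convex set $\mathcal A$, on which $n\ge0$ by the first-order conditions. By semiconcavity, $\mathcal A$ contains $g(r)+nv(p)$ for all $p\in\partial P(r)$ and all small $n>0$. Hence it has positive probability.

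The map $X\mapsto(X+X_0)/2$ sends $\mathcal A$ into $\mathcal A\cap\{n\ge n_0/2\}$ and has Jacobian $1/4$. Moreover, $\phi((X+X_0)/2)\ge\phi(X)\exp(-|X_0|^2/4)$. Thus $1=\mathbb E[n\mid\mathcal A]\ge\frac{n_0}{8}\exp(-|X_0|^2/4)$. $\Box$

Call a regular $t$ *balanced* if the conclusions of (b) hold. Let $\bar n(t)$ be the mean of $n$ on $I(t)$ under the weight $\phi(\Psi)$ alone. Since $J$ is affine in $n$ with slope $-\dot p$, at a balanced $t$ we have
$$\dot p\le0\ \Rightarrow\ \bar n\le1,\qquad\qquad \dot p\ge0\ \Rightarrow\ \bar n\ge1. \tag{A7}$$

**Proof of Proposition 2:** We reduce equilibrium to a differential system with a small nonlocal term, solve it by a fixed point argument, and then compute welfare.

*Part 1: The equilibrium equations.* Take the frontier policy at some $\beta$ near $\beta_N$. Since $\rho'(\beta_N)\ne0$, we may use $\rho$ as the parameter. Put
$$\tau=\beta\sqrt{e/c},\qquad \varsigma^2=e\sigma_\theta^2(\lambda-\beta),\qquad a=\varsigma^{-1}\sqrt{(1+\tau^2)/e}.$$
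The covariance matrix of $(\sqrt c\,z,\sqrt e\,\mu)$ has eigenvectors $(1,\tau)$ and $(-\tau,1)$, with eigenvalues $\rho\varsigma^2$ and $\varsigma^2$. We can therefore write
$$(\sqrt c\,z,\sqrt e\,\mu)=\frac{\varsigma}{\sqrt{1+\tau^2}}\big[t(1,\tau)+y(-\tau,1)\big],$$
with independent $t\sim N(0,\rho)$ and $y\sim N(0,1)$.

We look for $G$ in the form $y=f(t)-a$, where $q=f'$ is locally Lipschitz and $q\le1/(2\tau)$. Such a curve defines a $C^1$ function $P$ on all of $\mathbb R$, and $P'$ has the sign of $\tau+q$. Every type has a nearest point on the curve, and we let $R$ be a Borel selection. Only Bayes' rule remains to be checked.

The types who choose the point with abscissa $t$ are $(t-\nu q,\,f-a+\nu)$, for $\nu$ in an interval $I(t)$. They satisfy
$$L=\frac{\varsigma^2}{2}\nu^2(1+q^2),\qquad \sqrt e\,(\mu-P)=\frac{\varsigma}{\sqrt{1+\tau^2}}\big[\nu(1-\tau q)-a\big]. \tag{A8}$$
Bayes' rule says that the conditional mean of $\nu$ is $\alpha=a/(1-\tau q)$. The linear equilibrium is $f=0$.

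Along this line of types, the density is proportional to a normal density in $\nu$. Its variance is $b=(1+q^2/\rho)^{-1}$ and its mean is $m=\alpha+bw$, where
$$\rho w=tq-U(q)-\rho f,\qquad U(q)=\frac{aq(\rho\tau+q)}{1-\tau q}. \tag{A9}$$
The area formula applies as in Lemma 2, with Jacobian $J=1+q^2-\nu q'$. Bayes' rule is therefore $\int_{I(t)}(\nu-\alpha)J\,dN_{m,b}=0$ for almost every $t$.

The same integral over all of $\mathbb R$ equals $b[(1+q^2)w-(1+mw)q']$. Provided $1+mw>0$, Bayes' rule becomes $q'=\gamma w+h$, where
$$\gamma=\frac{1+q^2}{1+mw},\qquad h=-\frac1{b(1+mw)}\int_{\mathbb R\setminus I(t)}(\nu-\alpha)J\,dN_{m,b}(\nu).$$

Set $\xi=t-U'(0)=t-a\rho\tau$ and $T=U'(q)-U'(0)$. Note that $T$ is bounded on $q\le1/(2\tau)$. Write $(q,w,h)=-\varepsilon(Q,Z,H)$ and differentiate (A9) to obtain
$$Q'=\gamma Z+H,\qquad \rho Z'=(\xi-T)Q'-(\rho-1)Q. \tag{A10}$$
Conversely, given a solution of (A10), define $f$ by (A9). Then $f'=q$, and the curve is an equilibrium.

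*Part 2: Freezing the coefficients.* We choose constants in the order $\eta,\xi_1,\delta,K,\varepsilon$, with $\delta\le1/4$. Let $\mathcal K$ be the set of triples $(\rho,\bar Q,\bar Z)$ such that:

- $|\rho-N|\le\delta$, $\bar Q$ is locally Lipschitz, and $\bar Z$ is continuous except for a possible jump at $-\xi_1$;
- $|\bar Q|$, $|\bar Q'|$ and $|\bar Z|$ are at most $K(1+|\xi|)^{N+1}$;
- on the tails $|\xi|\ge\xi_1$, we have $\bar Q\ge\frac12$ and $0\le\xi\bar Q'\le(N+1)\bar Q$.

This set is convex, and closed under locally uniform convergence.

Given an element of $\mathcal K$, let $\bar q=-\varepsilon\bar Q$, and let $\bar w$ be $-\varepsilon\bar Z$ clipped to $[-\eta,\eta]$. For small $\varepsilon$, we have $\bar q\le\min\{\frac1{2\tau},\frac12\}$. Compute $\gamma$, $T$ and $H$ from $(\rho,\bar q,\bar w)$, taking $I$ from any curve with slope $\bar q$. Choose $\eta$ so small that $|\gamma/(1+\bar q^2)-1|\le1/(4N)$. As $\varepsilon\to0$, we have $\gamma\to1$ and $T\to0$ locally uniformly in $\xi$, uniformly over $\mathcal K$.

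We claim that, for small $\varepsilon$,
$$|H|\le\varepsilon\exp(-|\xi|). \tag{A11}$$
Let $\Lambda=\varepsilon^{-1/(N+2)}$. The curvature of the curve is at most $|\bar q'|/(1+\bar q^2)$. This is at most $C/(\Lambda+|\xi|)$, by the polynomial bound when $|\xi|\le\Lambda$ and by the tail bound otherwise.

The tangent directions span an angle of at most $2\pi/3$, so every arc is at most twice as long as its chord. Let $\ell=(\Lambda+|\xi|)/C'$ with $C'$ large. A chord of length $l$ from the point $\xi$ then has a normal component of at most $l^2/(2\ell)$. This is trivial for $l\ge2\ell$ and follows from the curvature bound otherwise. Hence $I$ contains every $\nu$ with $|\nu|\sqrt{1+\bar q^2}\le\ell$.

Under $N_{m,b}$, the variable $\nu\sqrt{1+\bar q^2}$ has bounded mean and variance. The other factors in $h$ grow polynomially. Thus $|h|\le C(1+|\xi|)^C\exp(-\ell^2/C)$, which proves (A11).

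We also claim that $H$ depends continuously on the element of $\mathcal K$, in the weak-* topology of $L^\infty$. Write $\int_{\mathbb R\setminus I}=\int_{\mathbb R}-\int_I$. The first term is affine in $\bar q'$, which converges weak-*, and its coefficients converge locally uniformly.

Test the second term against a continuous function of $\xi$ with compact support. By the area formula, the result is an integral over the plane of a function of the coordinates $(\xi,\nu)$ of each point. This function has uniform Gaussian decay. The coordinates converge at every point that has a unique nearest point on the limit curve, hence almost everywhere. Dominated convergence proves the claim.

*Part 3: The fixed point.* On the tails, replace $H$ in (A10) by $\hat HQ$, where $\hat H=H/\bar Q$. The ratio $\zeta=Z/Q$ then solves
$$\zeta'=\Big(\frac{\xi-T}{\rho}-\zeta\Big)(\gamma\zeta+\hat H)-\frac{\rho-1}{\rho}.$$
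Consider the strip $1\le\xi(1+\bar q^2)\zeta\le N$ on the right tail. Its boundaries have slope $O(\xi^{-2})$. The right side of the equation is at most $-\frac2{3\rho}+O(1/\xi)$ on the lower boundary, and at least $\frac1{2\rho}+O(1/\xi)$ on the upper boundary. These estimates do not involve $K$.

For large $\xi_1\ge N/\eta$, the strip is therefore invariant as $\xi$ decreases to $\xi_1$. So some solution stays in the strip on the whole tail. It is unique, because the derivative of the right side in $\zeta$ is at least $1$ in the strip, so distinct solutions separate exponentially. The left tail is symmetric. On both tails,
$$\tfrac12\le\xi Q'/Q\le N+1,\qquad |Z|\le \frac{N|Q|}{|\xi|(1+\bar q^2)}. \tag{A12}$$

Define $(Q,Z)$ on the right tail by this solution and $Q(\xi_1)=1$. Continue it down to $-\xi_1$ by (A10). Extend $Q$ continuously over the left tail, using the left solution $\zeta$. Let $M$ be the jump of $Z$ at $-\xi_1$.

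Let $\varepsilon\to0$. By the Arzelà–Ascoli theorem and uniqueness in the strip, $(Q,Z)$ approaches $(Q_\rho,Q_\rho')$ on compact subsets of $[-\xi_1,\infty)$, uniformly over $\mathcal K$. Here $Q_\rho$ is the solution of
$$\rho Q''-\xi Q'+(\rho-1)Q=0,\qquad Q(\xi_1)=1,$$
that grows polynomially at $+\infty$. Likewise, $M$ approaches the Wronskian $M_0(\rho)$ of $Q_\rho(-\xi)$ and $Q_\rho(\xi)$ at $-\xi_1$.

We use standard facts about the parabolic cylinder function $D_\kappa$ (Olver et al. 2010, Chapter 12). The function $Q_\rho$ is a multiple of $\exp(\xi^2/4\rho)D_{\rho-1}(\xi/\sqrt\rho)$. The Wronskian of $D_\kappa(x)$ and $D_\kappa(-x)$ is $\sqrt{2\pi}/\Gamma(-\kappa)$. Finally, $Q_N$ is a positive multiple of the even Hermite polynomial $He_{N-1}(\xi/\sqrt N)$.

We can therefore choose $\delta$ so that, on $|\rho-N|\le\delta$, we have $Q_\rho(-\xi_1)\in(\frac34,\frac54)$, and $M_0$ vanishes only at $N$, where it changes sign. Choose $K$ large relative to the functions $Q_\rho$ on $[-\xi_1,\xi_1]$. By (A12), for small $\varepsilon$ the pair $(Q,Z)$ satisfies the constraints defining $\mathcal K$.

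Fix the sign for which $\pm M_0(\rho)$ has the sign of $\rho-N$. Let $\rho_{\rm new}$ be $\rho\mp M$ clipped to $[N-\delta,N+\delta]$. The map $(\rho,\bar Q,\bar Z)\mapsto(\rho_{\rm new},Q,Z)$ sends $\mathcal K$ into itself. Its image is precompact, since $Q'$ and $Z'$ are locally uniformly bounded. It is continuous, because $H$ enters the equations linearly and their solutions are unique. By the Schauder–Tychonoff theorem, it has a fixed point.

For small $\varepsilon$, the fixed point cannot have $\rho=N\pm\delta$, so $M=0$. Since $Q=\bar Q$, (A12) gives $\varepsilon|Z|\le N/(2\xi_1)\le\eta$ on the tails. Between the tails, $\varepsilon|Z|=O(\varepsilon)$. The clipping is thus inactive, (A10) holds, and we have an equilibrium.

As $\varepsilon\to0$, we have $\rho\to N$ and $Q\to Q_N$ locally uniformly, so $q\to0$ locally uniformly. For fixed $\varepsilon$, (A12) gives $q\to-\infty$ at both ends. This proves (i).

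*Part 4: Welfare.* The functions $f$, $q$ and $q'$ are bounded by $\varepsilon$ times a fixed polynomial. If the type $(t,y)$ chooses $t^*$, then $|t^*-t|\le|y+a-f(t)|$, $t^*-t=\nu q(t^*)$ and $\nu=y+a-f(t^*)$. Hence, up to $\varepsilon^2$ times a polynomial in $|t|+|y|$, we have $\nu=y+a-f(t)$ and $q(t^*)=q(t)$.

Let $\chi=-\tau\,\mathbb E[q(t)]$. Substitute into (A8), and use the independence of $t$ and $y$. The condition $\mathbb E[\mu-P]=0$ gives $\mathbb E[f]=a\chi+O(\varepsilon^2)$. Since $\varsigma^2a^2=1/e+\beta^2/c$, we obtain
$$W=W^*(\beta)+\Big(\frac1e+\frac{\beta^2}c\Big)\chi+O(\varepsilon^2),\qquad \log V=\log V(\beta)+2\chi+O(\varepsilon^2).$$
By dominated convergence, $\chi/\varepsilon$ tends to a positive multiple of
$$\mathbb E\big[He_{N-1}(t/\sqrt N-a\tau\sqrt N)\big]=(a\tau\sqrt N)^{N-1}>0 .$$

On the other hand, differentiating (1) and (2) along the linear frontier gives
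$$2\,\frac{dW^*}{d\log V}=\Big(\frac1e+\frac{\beta^2}c\Big)\frac{(2\Delta\beta-1)(\lambda-\beta)}{2\beta(\lambda\Delta-1)} .$$
The last fraction is less than one, because its denominator exceeds its numerator by $(\lambda-\beta)+2\beta(\Delta\beta-1)>0$. So $W$ exceeds the frontier value at $V$ by a positive amount of order $\varepsilon$. This proves (ii). $\Box$

**Proof of Proposition 3:** We may assume that $W_j$ is bounded below. We pass to subsequences freely, and drop the index $j$ when it is clear.

*Part 1: $e_j\to\infty$.* Suppose $e_j$ is bounded. Then $\mu-P(R)\to0$ and $n\to1$ in $L^2(\phi)$. The function $\tilde L=L-1/(2e)$ satisfies $\tilde L\ge\mu-P(R)$, $\partial_\mu\tilde L=n$ and $\mathbb E[\tilde L]=-W$. For any $M>0$,
$$\tilde L(z,\mu)=\tilde L(z,\mu-M)+\int_{\mu-M}^{\mu}n(z,\mu')\,d\mu' .$$
Integrating over the unit square, and using $\tilde L\ge\mu-P(R)$ elsewhere, gives $-W_j\ge M\Pr([0,1]^2)-o(1)$. Since $M$ is arbitrary, this is a contradiction.

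By (3), $\mathbb E[L_j]$ is now bounded. So each fixed rectangle contains, for every $j$, a type whose loss is bounded uniformly in $j$.

*Part 2: $c_j$ is bounded away from zero.* Suppose $c_j\to0$. A type in the unit square with bounded loss sends a report with $|r|\le C/\sqrt{c_j}$ and $|P_j(r)|\le2$. The first bound in (A4) and Gronwall's inequality give $|P_j(0)|\le C_0$. They also bound $P_j$ on $|r|\le K/\sqrt{c_j}$, for each fixed $K$.

By the second bound in (A4), $P_j$ falls at rate at most $O(c_j^{3/4})$ as $r$ moves away from $0$ in this interval. Thus $P_j\ge-C_0-o(1)$ there. But some type in $[0,1]\times[-C_0-2,-C_0-1]$ has bounded loss. Her report lies in such an interval and induces a belief of at most $-C_0-1+o(1)$, a contradiction.

*Part 3: $c_j$ is bounded.* Suppose $c_j\to\infty$. Fix $M>1$, and let $H=\min(c,e)^{1/4}$ and $\delta=H/\sqrt c$. Then $H\to\infty$ and $\delta\to0$. By averaging, there is a $z_0\in[0,1]$ with
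$$\mathbb E\big[L\,1\{|z-z_0|\le4\delta\}\big]\le C\delta, \tag{A13}$$
where $C$ does not depend on $M$.

Since $P$ is continuous, the distance from a point above $G$ to $G$ is its distance to the region below $G$, and conversely. Hence $L(z,\cdot)$ first decreases and then increases. Let $L^*(z)=\max_{|\mu|\le M+2}L(z,\mu)$. Then
$$L^*(z)\le\int_{|\mu|\le M+3}L\,d\mu,\qquad \int_{|\mu|\le M+2}|n|\,d\mu\le2L^*(z).$$
So the integral of $L^*$ over $|z-z_0|\le4\delta$ is at most $C_M\delta$. The function $\sqrt{2L^*}$ is $\sqrt c$-Lipschitz, and $\sqrt c\,\delta=H$. It follows that on the box $\mathcal B=\{|z-z_0|\le3\delta,\ |\mu|\le M+2\}$,
$$\sqrt{2L}\le C_MH^{1/3},\qquad\text{and}\qquad \iint_{\mathcal B}|n-1|\le C_M\delta. \tag{A14}$$

Let $F(z,\mu)=\chi((z-z_0)/\delta)\psi(\mu)$. Here $\chi$ is a smooth probability density on $[-1,1]$. The function $\psi$ is smooth and supported in $[-M,1]$. It increases to $1$ on $[-M,-M+1]$, equals $1$ up to $0$, and then decreases with slope at least $-2$. With $\pi=g(R)$, Bayes' rule gives $\mathbb E[(n-1)F(\pi)/\phi(\pi)]=0$.

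Only types in $\mathcal B$ contribute to this expectation. Otherwise, the segment from $\pi$ to $X$ would leave $\mathcal B$ at a type with $\sqrt{2L}\ge\min(2H,\sqrt e)$, contrary to (A14). On $\mathcal B$, (A14) gives $|z-R|\le C_M\delta H^{-2/3}$ and $X-\pi\to0$ uniformly. Hence $F(\pi)\phi(X)/\phi(\pi)-F(X)\to0$ uniformly, and $\iint(\partial_\mu L-1)F=o(\delta)$.

Integrating by parts, and using (A13) on $0\le\mu\le1$,
$$M-1\le\int\psi=-\frac1\delta\iint L\,\chi\,\psi'+o(1)\le C+o(1).$$
This fails for large $M$.

*Part 4: Two tests on the limit.* We may now assume that $c_j\to c\in(0,\infty)$. By (A4), we may also assume that $P_j$ converges locally uniformly to a locally Lipschitz function, denoted $P$ from here on. Every rectangle contains types with bounded loss, so the range of $P$ is dense, and $P$ is onto.

For $-\infty\le A<r<B\le\infty$, define the average exaggeration
$$\omega(A,r,B)=r-\mathbb E\Big[z\ \Big|\ \mu=P(r),\ \tfrac{A+r}2<z<\tfrac{r+B}2\Big].$$

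Both tests use parameters $t_j$ of the $j$th equilibrium such that $r_j=r(t_j)\to\hat r$ and $p_j=p(t_j)\to\hat p>0$. The type $\Psi(t_j,n)$ has $z=r_j-np_j/c_j$ and $\mu=P_j(r_j)+(n-1)/e_j$. Along a subsequence, the values of $z$ with $n\in I(t_j)$ converge to an interval with endpoints $z_-\le z_+$.

If the $t_j$ are balanced, then $z_-<z_+$, because $I(t_j)\supset[0,\frac12]$. By dominated convergence, the second moments of $n$ under $\phi(\Psi)$ stay bounded, and
$$\bar n(t_j)\to\frac c{\hat p}\Big(\hat r-\mathbb E[z\mid\mu=P(\hat r),\ z_-<z<z_+]\Big). \tag{A15}$$
Two facts locate the endpoints.

- (F1) If another report induces the same belief as $r_j$, a type who chooses $r_j$ has $z$ at least as close to $r_j$ as to that report.
- (F2) Fix $z$, and consider the type on the line $\Psi(t_j,\cdot)$ with this first coordinate. Her loss at $r_j$ is $\frac c2(z-\hat r)^2+o(1)$. So any better report is within $|z-\hat r|+o(1)$ of $z$, and induces the belief $P(\hat r)+o(1)$.

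**Test 1.** *Suppose $P'(r)=p>0$. Let $A(r)=\sup\{\tilde r<r:P(\tilde r)>P(r)\}$ and $B(r)=\inf\{\tilde r>r:P(\tilde r)\le P(r)\}$. Then $p\le c\,\omega(r)$, where $\omega(r)=\omega(A(r),r,B(r))$.*

Fix $B\in(r,B(r))$. Fix $A<r$ with $P(A)>P(r)$, or $A=-\infty$ if there is no such point. Fix $\varepsilon<p/30$. For small $\delta$, we have $|P(r+h)-P(r)-ph|\le\varepsilon|h|$ on the window $|h|\le\delta$. Also, the values of $P$ within $2\delta/3$ of $r$ are strictly above $P(r-\delta)$, and strictly below both $P(A)$ and $\min_{[r+\delta,B]}P$.

Let $K=4\varepsilon/\delta$. For each $q\in[p-\varepsilon,p+\varepsilon]$, minimize $P_j(r+h)-qh+Kh^2$ over the window. For large $j$, every minimizer has $|h|\le2\delta/3$. The slope of $P_j$ there is $q-2Kh$, which is within $7\varepsilon$ of $p$.

The parameters $t$ of these minimizers form a set of positive measure, since the Lipschitz function $p(t)+2K(r(t)-r)$ maps it onto an interval. By Lemma 2, we can choose a balanced $t_j$ in this set, with $\dot r>0$. By (A5), $\dot p\ge-2K\dot r$.

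If $\dot p\ge0$, then $\bar n\ge1$ by (A7). If $\dot p<0$, then by (A6), $\bar n-1$ equals the mean of $n(n-1)$ times $\dot p/((c_j+e_jp_j^2)\dot r)$, and this factor tends to zero. Hence $\lim\bar n(t_j)\ge1$.

For finite $A$, the function $P_j$ takes the value $P_j(r_j)$ in $[A,r-\delta]$. So (F1) gives $z_-\ge(A+\hat r)/2$.

Next, fix $z\in(\hat r,(\hat r+B)/2)$, so that $n<0$ and $n$ is bounded. By (F2), any better report lies in the window. For a deviation $h$ from $r_j$ within the window,
$$d-p_jh\ge-Kh^2\ge-p_j|h|/2 .$$
If $d-p_jh\ge0$, then (A1) is nonnegative. Otherwise $|d|\ge p_j|h|/2$, and (A1) is at least $(e_jp_j^2/8-|n|K)h^2$, which is nonnegative for large $j$. Thus $r_j$ is optimal, and $z_+\ge(\hat r+B)/2$.

Now (A15) gives $\hat p\le c\,\omega(A,\hat r,B)$. Let $\delta\to0$ and $\varepsilon\to0$, and then let $A\to A(r)$ and $B\to B(r)$. This proves Test 1.

**Test 2.** *Suppose that $P<P(r)$ on $(A,r)$, that $P(B)<P(r)$ or $B=\infty$, and that $\omega(A,r,B)>0$. Then $P$ is strictly increasing on $[r,r+\delta]$ for some $\delta>0$.*

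Increase $A$ so that it is finite and $P<P(r)$ on $[A,r)$, keeping $\omega(A,r,B)>0$. Choose $\delta<\min\{(r-A)/4,\,B-r\}$ such that $\omega(A,\cdot,B)\ge\omega_0>0$ on $[r-\delta,r+\delta]$. Suppose that $P(r'')\le P(r')$ for some $r\le r'<r''\le r+\delta$.

For small $q_0>0$ and each $q\in[q_0,2q_0]$, maximize $P_j(\tilde r)-q\tilde r$ over the window $[r-\delta,r'']$. The limit objective is lower at $r-\delta$ than at $r$, and lower at $r''$ than at $r'$. So for large $j$ the maximizers stay away from the endpoints, and $q$ belongs to $\partial P_j$ at each of them.

The parameters $t$ for which $p(t)\in[q_0,2q_0]$ and $r(t)$ is a maximizer for $q=p(t)$ again have positive measure. Choose $t_j$ among them that is balanced or belongs to a kink. In the limit, $P(\hat r)\ge P(r)-2q_0\delta$. For small $q_0$, this exceeds both $P(B)$ and $\max_{[A,r-\delta]}P$.

Fix $z\in((A+\hat r)/2,\hat r)$, so that $n>0$. By (F2), any better report lies in the window. There $d-p_jh\le0$, so by (A1) no report is better. Hence $r_j$ is optimal for this type.

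Suppose first that the $r_j$ are kinks, and take $z=(A+3\hat r)/4$. For large $j$, this type has $n\ge c(r-A)/(11q_0)$, while its norm is bounded independently of $q_0$. For small $q_0$, this contradicts Lemma 2(c).

Suppose instead that the $t_j$ are balanced. Then $\dot p\le0$, by (A5) if $\dot r>0$ and automatically if $\dot r=0$. So $\bar n\le1$ by (A7). We have shown that $z_-\le(A+\hat r)/2$. For finite $B$, the function $P_j$ returns to the level $P_j(r_j)$ in $(r_j,B)$, so (F1) gives $z_+\le(\hat r+B)/2$. Then (A15) gives $1\ge c\omega_0/(2q_0)$, which fails for small $q_0$. This proves Test 2.

*Part 5: Limit beliefs are increasing.* Call $r_*$ *good* if $P'(r_*)>0$ and $P(r_*)$ is not a local extreme value of $P$. There are countably many local extreme values, and each level contains countably many points with positive derivative. So almost every point with $P'>0$ is good.

Let $r_*$ be good. Test 1 gives $\omega(r_*)>0$. Since the level is not extreme, $P<P(r_*)$ on $(A(r_*),r_*)$. For the same reason, if $B(r_*)$ is finite, points arbitrarily close to it have $P<P(r_*)$. Test 2 therefore applies. Let $\bar r>r_*$ be the largest value such that $P$ is strictly increasing on $[r_*,\bar r)$. On this interval, $A(\cdot)$ and $B(\cdot)$ are nonincreasing.

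The mean of a truncated normal variable is nondecreasing in each truncation point and in the untruncated mean. It moves one for one when all three are translated. Hence, for $r_*\le r_1<r_2<\bar r$,
$$\omega(r_2)-\omega(r_1)\ \ge\ \frac{r_2-r_1}2-\frac{P(r_2)-P(r_1)}\lambda\ \ge\ \int_{r_1}^{r_2}\Big(\frac12-\frac c\lambda\,\omega_+\Big)dr,$$
where the last step uses Test 1. So $\omega$ has no downward jumps and increases while it is below $\lambda/(2c)$. It follows that $\omega\ge\min\{\omega(r_*),\lambda/(2c)\}$ on $[r_*,\bar r)$.

Suppose $\bar r$ is finite. For $r_1$ slightly below $\bar r$, the triple $(A(r_1),\bar r,B(r_1))$ satisfies the hypotheses of Test 2. This contradicts the definition of $\bar r$. Thus $P$ is strictly increasing on $[r_*,\infty)$.

To the left of the infimum of the good points, $P$ is nonincreasing. Since $P$ is onto, it is either strictly increasing on $\mathbb R$ or nonincreasing on $\mathbb R$.

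In the second case, there is a point with $P'(r)<0$ and $r>0>P(r)$. The proof of Test 1 does not use the sign of the correlation between $z$ and $\mu$, so it applies after reflecting $r$ and $z$. It gives $P'(r)\ge c(r-P(r)/\lambda)>0$, a contradiction. So $P$ is strictly increasing.

*Part 6: The bound.* Now $A(r)=-\infty$ and $B(r)=\infty$, so $\omega(r)=r-P(r)/\lambda$. Points with $P'>0$ are dense, so Test 1 gives $\omega\ge0$ everywhere and $P'\le c\omega$ almost everywhere. Therefore $\omega'\ge1-c\omega/\lambda$, and the function
$$(\omega(r)-\lambda/c)\exp(cr/\lambda)$$
is nondecreasing. Its limit at $-\infty$ is nonnegative because $\omega\ge0$. Hence $\omega\ge\lambda/c$ everywhere.

If a type's loss is bounded along a subsequence, her reports converge to $P^{-1}(\mu)$ along it. Also, $P^{-1}(\mu)-z=\omega(P^{-1}(\mu))-x$, and $x$ is independent of $\mu$. By (3) and Fatou's lemma,
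$$\liminf_j(-W_j)\ \ge\ \frac c2\Big(\sigma_x^2+\mathbb E\big[\omega(P^{-1}(\mu))^2\big]\Big)\ \ge\ \frac{c\sigma_x^2}2+\frac{\lambda^2}{2c}\ \ge\ \lambda\sigma_x .$$
This proves (i) and the bound in (ii), which the linear frontier attains as $\beta\to\lambda$.

Equality requires $c=\lambda/\sigma_x$ and $\omega\equiv\sigma_x$, that is, $P(r)=\lambda(r-\sigma_x)$. When $W_j\to-\lambda\sigma_x$, every subsequence has a further subsequence with these limits. This proves (iii). $\Box$
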